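\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Stability criterion and optimal convergence rates for planar stationary solutions of the radiating gas model in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar stationary solutions of arbitrary strength for the outflow problem of the radiating gas model in a half space of dimension $n\ge2$. We show that the uniform energy estimate for small perturbations holds if and only if an Evans function has no zero in the closed right half plane. This condition holds for weak waves, and for waves of every strength under explicit conditions on the tangential flux. For a strongly nonlinear tangential flux the wave is nonlinearly unstable. In the stable case we determine the optimal $L^\infty$ convergence rate for perturbations in $L^2_\alpha$, for every $\alpha\ge0$. It is $t^{-n/4-\alpha/2}$ in the non-degenerate case and $t^{-n/4-\min\{\alpha,7\}/4}$ in the degenerate case, with an extra factor $\sqrt{\log t}$ at $\alpha=7$.
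\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\Omega=\R_+\times\R^{n-1}$, with points $(x,y)$. We consider Hamer's model \cite{Ha} of a radiating gas,
\begin{equation}\label{sys}
\begin{cases}
u_t+f(u)_x+\dv_y g(u)+\dv q=0,\\
-\nabla\dv q+q+\nabla u=0,
\end{cases}
\end{equation}
with the conditions
\begin{equation}\label{ibc}
u(0,y,t)=u_-,\qquad u(x,y,0)=u_0(x,y)\to u_+\quad(x\to\infty).
\end{equation}
The fluxes $f:\R\to\R$ and $g:\R\to\R^{n-1}$ are smooth, and we assume
\[
f''>0,\qquad f(0)=f'(0)=0,\qquad u_-<u_+\le0 .
\]
Thus the characteristics leave $\Omega$, and no boundary condition is placed on $q$. The expected asymptotic state is a planar stationary solution of strength $\delta=u_+-u_-$. It is called non-degenerate \textbf{[ND]} if $u_+<0$ and degenerate \textbf{[D]} if $u_+=0$.

For viscous conservation laws, stationary solutions on the half line were studied by Liu, Matsumura and Nishihara \cite{LMN}, and planar ones by Kawashima, Nishibata and Nishikawa \cite{KNN}. In the degenerate case, Ueda, Nakamura and Kawashima \cite{UNK} obtained the rate $t^{-\alpha/4}$ for perturbations in $L^2_\alpha$ with restricted $\alpha$. Kawashima and Kurata \cite{KK} extended the range to $\alpha<5$ for a quadratic degeneracy, and showed that dissipativity in $L^2_\alpha$ fails for $\alpha>5$.

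For system \eqref{sys}, Ji, Zhang and Zhu \cite{JZZ} constructed the stationary solution and proved its stability on the half line. Planar rarefaction waves are treated in \cite{ZZ2}. The work closest to ours is that of Zhang and Zhu \cite{ZZ}. For $n=2$, small $\delta$ and small $H^3$ perturbations, they obtain stability with the $L^\infty$ rate $t^{-\alpha/2-1/4}$ for \textbf{[ND]} and $t^{-1/4}$ for \textbf{[D]}. Their proof is written for $f=u^2/2$, and the perturbation and its derivatives up to order two are taken in $L^2_\alpha$. We know of no later result for this problem with large $\delta$ or with faster rates.

This paper answers two questions left by \cite{ZZ}. The first is whether $\delta$ must be small. We give a necessary and sufficient condition for the energy estimate. It holds for all $\delta$ if $g$ is affine, or if $f=u^2/2$ and $|g''|\le\sqrt3$. On the other hand, for any $u_\pm$ and $n=2$, the wave is unstable for $g=\kappa u^2$ with $\kappa$ large. Hence the smallness of $\delta$ cannot simply be deleted from the theorem of \cite{ZZ}. The second question is the true convergence rate. For $n=2$ and $H^3$ data it is $t^{-\alpha/2-1/2}$ for \textbf{[ND]}. For \textbf{[D]} it is $t^{-\alpha/4-1/2}$ when $\alpha<7$, and it saturates at $t^{-9/4}$. No weight is needed on derivatives of the data.

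The main difficulties are the following.
\begin{itemize}
\item[(1)] As noted in \cite{JZZ}, the boundary value for the elliptic equation is determined only implicitly, by the condition $u=u_-$. We regard it as an input whose output is the trace of $u$. The transfer function is our Evans function, and its inverse controls the terms that have no sign when $\delta$ is large. Reducing nonlinear stability to a spectral condition and a high frequency energy estimate is a known strategy; see \cite{NZ} for viscous boundary layers and \cite{LMNPZ,Ng} for radiative shocks.
\item[(2)] For large $\delta$ and general $f$, the basic energy identity contains a term of indefinite sign even if $g=0$. We exclude eigenvalues by finding an invariant region for a Riccati system.
\item[(3)] The equation has no smoothing effect. We obtain the full gain $t^{-n/4}$ from $L^2$ to $L^\infty$ by a De Giorgi iteration that is stopped after about $\sqrt t$ steps.
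\item[(4)] In view of \cite{KK}, weighted $L^2$ estimates in the manner of \cite{KM} cannot be expected to cover all $\alpha$ for \textbf{[D]}. We use instead a cubic moment in $L^1_xL^2_y$ and an inequality of Nash type.
\end{itemize}

Section \ref{s2} introduces the stationary solution and the Evans function and states the theorems. Section \ref{s3} proves stability under the spectral condition. Section \ref{s4} proves the convergence rates and their optimality. Section \ref{s5} examines the spectral condition and proves instability.

\section{Preliminaries and Main Theorems}\label{s2}

\subsection{Preliminaries}

Replacing $y$ by $y-g'(u_+)t$, we assume that $g'(u_+)=0$. The stationary solution $(\bar u(x),(\bar q(x),0))$ satisfies
\begin{equation}\label{stat}
f(\bar u)'+\bar q'=0,\quad -\bar q''+\bar q+\bar u'=0,\quad \bar u(0)=u_-,\quad(\bar u,\bar q)(\infty)=(u_+,0).
\end{equation}
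We write
\[
F=(f,g),\quad a=-f'(\bar u),\quad b=g'(\bar u),\quad A=(-a,b),\quad z=f(\bar u)-f(u_+)=-\bar q .
\]
The construction in the next lemma adapts the phase plane argument of \cite{JZZ}.

\begin{lem}\label{profile}
Problem \eqref{stat} has a unique solution with $\bar u'>0$. The functions $a$ and $z$ are positive and decreasing, and
\begin{equation}\label{prof}
z\le\delta a,\qquad cz\le\bar u'\le z,\qquad|\bar u^{(k)}|\le C_kz\quad(k\ge1),
\end{equation}
with constants that are uniform for bounded $u_\pm$. For \textbf{[ND]}, $z$, $|b|$ and $a-a_+$ decay exponentially, where $a_+=-f'(u_+)>0$. For \textbf{[D]}, $z\sim(1+x)^{-2}$ and $|b|\le Ca$, and $xa\to2$, $x^2a'\to-2$ as $x\to\infty$.
\end{lem}

\begin{proof}
With $\phi=\bar u'$ the equations read
\begin{equation}\label{zeq}
z'=-a\phi,\qquad z''=z-\phi .
\end{equation}
Regard $\zeta=-z'$ and $a$ as functions of $z\in(0,z(0)]$. Then $a$ is increasing in $z$, and $\frac12\,d\zeta^2/dz=z-\zeta/a$. The solution with $\zeta(z_0)=z_0$ satisfies $\min\{z_0,a(z_0)z_0\}\le\zeta\le z$ for $z\ge z_0$. As $z_0\downarrow0$ these solutions decrease to a solution with $0\le\zeta\le z$. The limit has no zero, because $d\zeta^2/dz>0$ at a zero. Solving $z'=-\zeta(z)$ gives the profile. For any profile, $\zeta^2-z^2$ is monotone and $z$ does not vanish at finite $x$, so $\zeta(0+)=0$. Uniqueness follows, since $|\zeta_1^2-\zeta_2^2|$ is nonincreasing in $z$ for two solutions.

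Convexity gives $z\le\delta a$. Integration from infinity shows that
\begin{equation}\label{ode}
Y\text{ bounded},\quad aY'=\beta Y+r,\quad\re\beta\ge1,\quad|r|\le C_0z\quad\Longrightarrow\quad|Y|\le C_0z .
\end{equation}
We have $\phi\le z/a\le\delta$ and $a\phi'=(1-a')\phi-z$, so $\phi\le z$. Suppose that $\phi,\dots,\phi^{(k-1)}$ are $O(z)$. The equation for $\phi^{(k-1)}$ shows that $\phi^{(k)}=O(z/a)$ is bounded. Since $a(\phi^{(k)})'=(1-(k+2)a')\phi^{(k)}+O(z)$, \eqref{ode} gives $\phi^{(k)}=O(z)$.

The ratio $\eta=\phi/z\le1$ satisfies $a\eta'=(1-a'+a^2\eta)\eta-1$. Hence $\eta(x)\ge1/\sup_{[x,\infty)}(1-a'+a^2)$, which completes \eqref{prof}. For \textbf{[ND]} we get $z'\le-cz$. For \textbf{[D]} we get $\eta\to1$. As $z/a^2\to1/(2f''(0))$, it follows that $a'/a^2\to-1/2$.
\end{proof}

Put $v=u-\bar u$, $p=q-(\bar q,0)$ and $\theta=v-\dv p$. Then $p=-\nabla\theta$, and \eqref{sys}--\eqref{ibc} becomes
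\begin{equation}\label{pert}
\begin{cases}
v_t+\dv\big(F(\bar u+v)-F(\bar u)\big)+v=\theta,\qquad(1-\Delta)\theta=v,\\
v|_{x=0}=0,\qquad v|_{t=0}=v_0:=u_0-\bar u .
\end{cases}
\end{equation}
Let $K$ be the inverse of $1-\Delta$ with the Dirichlet condition, and let $P$ be the associated Poisson operator. Evaluating \eqref{pert} at $x=0$ gives
\begin{equation}\label{hdef}
\theta=Kv+Ph,\qquad h:=\theta|_{x=0}=f'(u_-)v_x|_{x=0}.
\end{equation}
Let $\xi$ be dual to $y$ and $\mu=(1+|\xi|^2)^{1/2}$. After the Fourier transform in $y$, $P$ is multiplication by $e^{-\mu x}$, and $K$ is the operator $K_\xi$ with kernel $\frac12\int_{|x-x'|}^{x+x'}e^{-\mu r}dr$. In particular $0\le K_\xi\le K_0$ as kernels.

For $\re\lambda\ge0$, put $\sigma(x)=1+\lambda+i\xi\cdot b(x)$. Normal modes $e^{\lambda t+i\xi\cdot y}(V,\Theta)(x)$ of the linearized equations satisfy
\begin{equation}\label{mode}
\sigma V-(aV)'=\Theta,\qquad\mu^2\Theta-\Theta''=V.
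\end{equation}
We define a solution with $\Theta(0)=1$ as follows. Set
\[
\cE(x,x')=\exp\Big(-\int_x^{x'}\frac\sigma a\Big),\qquad\cT Y(x)=\frac1{a(x)}\int_x^\infty\cE(x,x')Y(x')\,dx',
\]
\begin{equation}\label{series}
V=\sum_{k\ge0}(\cT K_\xi)^k\cT e^{-\mu x},\qquad\Theta=K_\xi V+e^{-\mu x},\qquad\D(\lambda,\xi)=V(0).
\end{equation}
We call $\D$ the Evans function. At a zero of $\D$ the mode satisfies the boundary condition.

\begin{lem}\label{evans}
The series converges. The function $\D$ is continuous for $\re\lambda\ge0$, holomorphic in $\lambda$ for $\re\lambda>0$, and positive when $\sigma$ is real. Moreover:
\begin{itemize}
\item[(i)] $|V|\le1$, $|\Theta|\le1$ and $|\Theta'|\le\mu+1$. Locally uniformly in $(\lambda,\xi)$, all $x$-derivatives of $V$ and $\Theta$ of order $k\ge0$ are $O(z)$.
\item[(ii)] $|aV|\le C/(|\lambda|+\mu)$, and $(\sigma(0)+\mu a(0))\D\to1$ as $|\lambda|+|\xi|\to\infty$.
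\end{itemize}
In particular, the zero set of $\D$ is compact.
\end{lem}

\begin{proof}
Let $\cT_0$ be $\cT$ at $(\lambda,\xi)=(0,0)$. Its kernel dominates that of $\cT$. By \eqref{zeq}, $\bar u'=\cT_0z$ and $z=K_0\bar u'+z(0)e^{-x}$. Hence the partial sums of the positive series at $(0,0)$ are at most $\bar u'/z(0)$. This proves the first assertions and gives $|V|,|\Theta|\le z/z(0)$. We also have
\[
\Xi:=\Theta'+\mu\Theta=\int_x^\infty e^{-\mu(x'-x)}V(x')\,dx',\qquad|\Xi|\le z/z(0).
\]
The higher derivatives are estimated by induction with \eqref{ode}, as in Lemma \ref{profile}.

For (ii), let $d=\sigma+\mu a$ and $k=a/d$. We have $|d|\ge\mu a$ and $|d|\ge|\lambda|-C\mu$. By \eqref{prof}, $|d'|+|d''|\le C\mu a$ and $|a'|+|a''|\le Ca$. Therefore
\[
|k|+|k'|+|k''|\le C/(|\lambda|+\mu).
\]
Since $\cE\Theta=-k\,\partial_{x'}(\cE\Theta)+k\cE\Xi$, integration by parts gives
\[
aV(x)=k\Theta(x)+\int_x^\infty\cE\,(k'\Theta+k\Xi)\,dx' .
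\]
As $|\cE|\le e^{-(x'-x)/a(0)}$, the bound for $aV$ follows. Thus $\Xi\to0$ pointwise and boundedly, and $\int\cE k\Xi=o((|\lambda|+\mu)^{-1})$. A second integration by parts gives $\int\cE k'\Theta=O((|\lambda|+\mu)^{-2})$. Taking $x=0$ completes the proof.
\end{proof}

\subsection{Main Theorems}

Fix an integer $s\ge n/2+2$; for $n=2$ one may take $s=3$. Solutions are understood in the class $v\in C_t(H^s\cap H^1_0)\cap C^1_tH^{s-1}$. For $\alpha\ge0$ put
\[
|v|_\alpha=\|(1+x)^{\alpha/2}v\|_{L^2},\qquad M_\alpha=\max\{\|v_0\|_{H^s},|v_0|_\alpha\}.
\]
Our spectral condition is
\begin{equation}\tag{S}
\D(\lambda,\xi)\ne0\quad\text{for all }\re\lambda\ge0,\ \xi\in\R^{n-1}.
\end{equation}

\begin{thm}[Stability criterion]\label{T1}
Let $u_-<u_+\le0$. Condition {\rm(S)} holds if and only if there are $\eps_0,C>0$ such that every $v_0\in H^s\cap H_0^1$ with $M_0\le\eps_0$ generates a unique global solution of \eqref{pert} satisfying
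\begin{equation}\label{energy}
\sup_{t\ge0}\|v(t)\|_{H^s}^2+\int_0^\infty\|\nabla v(t)\|_{H^{s-1}}^2\,dt\le CM_0^2 .
\end{equation}
If $\D$ has a zero with $\re\lambda>0$, then there are $\eps_*>0$ and smooth data with arbitrarily small $M_0$ whose solutions satisfy $\|v(t)\|_{L^2}\ge\eps_*$ at some time.
\end{thm}

\begin{thm}[Stable and unstable waves]\label{T2}
Condition {\rm(S)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is affine on $[u_-,u_+]$, with $f$ and $\delta$ arbitrary;
\item[(b)] $f=u^2/2$ and $|g''|\le\sqrt3$ on $[u_-,u_+]$, with $\delta$ arbitrary;
\item[(c)] $f$ and $g$ are arbitrary and $\delta$ is small, uniformly for bounded $u_\pm$.
\end{itemize}
In contrast, fix any $f$ and $u_-<u_+\le0$, and let $g=\kappa g_0$ with $g_0''(u_-)\ne0$. Then $\D$ has a zero with $\re\lambda>0$ for all large $\kappa$.
\end{thm}

Define
\[
r_\alpha(t)=\begin{cases}
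(1+t)^{-\alpha/2}&\text{for \textbf{[ND]}},\\
(1+t)^{-\alpha/4}&\text{for \textbf{[D]}},\ \alpha<7,\\
(1+t)^{-7/4}\sqrt{\log(2+t)}&\text{for \textbf{[D]}},\ \alpha=7,\\
(1+t)^{-7/4}&\text{for \textbf{[D]}},\ \alpha>7.
\end{cases}
\]

\begin{thm}[Optimal rates]\label{T3}
Assume {\rm(S)}. There is $\eps_0>0$ such that, if $M_0\le\eps_0$ and $M_\alpha<\infty$ for some $\alpha\ge0$, then
\begin{gather}
\|v(t)\|_{H^s}\le CM_\alpha r_\alpha(t),\label{rate1}\\
\|v(t)\|_{W^{1,\infty}}+(1+t)^{1/4}\|\nabla_yv(t)\|_{L^\infty}\le CM_\alpha(1+t)^{-n/4}r_\alpha(t).\label{rate2}
\end{gather}
If $s\ge n/2+4$, then $\|p\|_{W^{1,\infty}}+\|\nabla\dv p\|_{L^\infty}$ is also bounded by the right side of \eqref{rate2}. The constant $C$ depends on $\alpha$ and, for \textbf{[D]}, on an upper bound for $M_\alpha$.

Conversely, for each $\alpha\ge0$ there is $c>0$ such that for every large $T$ there are nonzero data $v_0\in C_c^\infty(\Omega)$, with arbitrarily small $M_\alpha$, for which
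\begin{equation}\label{lower}
\|v(T)\|_{L^\infty}\ge cM_\alpha T^{-n/4}r_\alpha(T).
\end{equation}
\end{thm}

The perturbation is required to be small in $H^s$ throughout, but its weighted norm may be large. Optimality is meant uniformly over the data, as in \eqref{lower}, and is not claimed for $\nabla_yv$. Our pointwise bounds for $p$ use two more derivatives than the statement in \cite{ZZ}. The reason is that \eqref{hdef} places $p$ only in $H^{s-2}$.

\medskip
\noindent\textbf{Notations.} The letters $c,C$ denote positive constants, and $X\sim Y$ means $cY\le X\le CY$. We write $\|\cdot\|$ for the $L^2$ norm on $\Omega$, $\R_+$ or $\R^{n-1}$, and $\|\cdot\|_R$ for the $L^2$ norm on $\Omega\cap\{x<R\}$. On a given time interval, $L^2H^m$ stands for $L^2_t(H^m)$, and
\[
\|w\|_{X^m}^2=\sup_t\|w\|_{H^m}^2+\int\|\nabla w\|_{H^{m-1}}^2\,dt .
\]
``Smooth'' means of class $H^\infty$ in space. We fix a $C^\infty$ function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $w\in H^1_0$ we freely use $\|w\|_R\le R\|w_x\|$, Hardy's inequality $\|w/x\|\le2\|w_x\|$, and $(K-1)w=K\Delta w$. We also use the product law
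\begin{equation}\label{prod}
H^{m_1}\cdot H^{m_2}\subset H^m\qquad(0\le m\le m_1,m_2,\quad m_1+m_2-m>n/2).
\end{equation}

\section{Asymptotic Stability of the Planar Stationary Solution}\label{s3}

\subsection{\emph{A priori} estimates}

Global existence follows from two propositions.

\begin{prop}[Local existence]\label{local}
For $v_0\in H^s\cap H^1_0$, problem \eqref{pert} has a unique solution on a time interval depending only on a bound for $M_0$. Solutions that are bounded in $H^s$ depend continuously on their data in $H^2$. If $v_0$ is smooth, the solution is smooth as long as it exists in $H^s$.
\end{prop}

\begin{proof}
Put $W=(1-\Delta)v$, so that $v=KW$. Applying $1-\Delta$ to \eqref{pert} gives
\[
W_t+F'(\bar u+KW)\cdot\nabla W=\mathcal G(KW).
\]
Here $\mathcal G(v)$ contains derivatives of $v$ up to order two and is affine in the second derivatives. Conversely, a solution of this equation solves \eqref{pert} if $\theta$ is defined by the first equation there. By \eqref{prod}, $\mathcal G$ maps bounded sets of $H^s$ to bounded sets of $H^{s-2}$, and on such sets it is Lipschitz from $H^2$ to $L^2$. Since $KW$ vanishes at $x=0$, the normal speed there is $f'(u_-)<0$ for every iterate. So the linear transport problems need no boundary data and are solved by extension to $\R^n$. The usual iteration is bounded in $H^{s-2}$ and contracts in $L^2$. Persistence of regularity follows because, for $k>s$, the $H^{k-2}$ estimate of $W$ is linear once $\|v\|_{H^{k-1}}$ is bounded.
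\end{proof}

\begin{prop}[\emph{A priori} estimates]\label{apriori}
Assume {\rm(S)}. There are $\eps,C>0$, independent of $T$, such that a smooth solution on $[0,T]$ with $\|v\|_{X^s}\le\eps$ satisfies $\|v\|_{X^s}+\|h\|_{L^2L^2}\le CM_0$.
\end{prop}

We first treat the linear problem. For a pair $(w,\theta)$ with $(1-\Delta)\theta=w$ and $w|_{x=0}=0$, write
\[
\cL w=w_t+\dv(Aw)+w-\theta,\qquad h_w=\theta|_{x=0}.
\]
In the next two lemmas $\gamma\ge0$, and we assume that $\D\ne0$ for $\re\lambda\ge\gamma$. The functions are smooth on $[0,T]$, and the constants do not depend on $T$.

\begin{lem}\label{loc}
If $\cL w+\gamma w=\dv\cF$, then for every $R>0$
\[
\int_0^T\|w\|_R^2\,dt\le C_R\Big(\|w(0)\|^2+\int_0^T(\|\cF\|^2+\|\dv\cF\|^2)\,dt\Big).
\]
\end{lem}

\begin{proof}
Consider the operator $\mathcal A_0w=-\dv(Aw)-w+Kw$, with no boundary condition. It is a bounded perturbation of an outflow transport operator. With $\vartheta=Kw$ we have
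\[
-\int w\,\mathcal A_0w=\frac{a(0)}2\|w|_{x=0}\|^2-\frac12\int a'w^2+\|\nabla\vartheta\|^2+\|\Delta\vartheta\|^2 .
\]
So $\mathcal A_0$ generates a contraction semigroup on $L^2$, and its solutions have traces in $L^2_{t,y}$. Write $w=w^0+w^1$, where
\[
(\partial_t+\gamma-\mathcal A_0)w^0=\dv\cF,\quad w^0(0)=w(0);\qquad(\partial_t+\gamma-\mathcal A_0)w^1=Ph_w,\quad w^1(0)=0 .
\]
With $\vartheta=Kw^0$, so that $w^0=\vartheta-\Delta\vartheta$,
\[
\Big|\int w^0\dv\cF\Big|\le\|\cF\|\|\nabla\vartheta\|+\|\dv\cF\|\|\Delta\vartheta\|,\qquad\|w^0\|_R\le R\|\vartheta_x\|+\|\Delta\vartheta\| .
\]
Hence $\int_0^T(\|w^0\|_R^2+\|w^0|_{x=0}\|^2)\,dt$ satisfies the stated bound.

Extend $h_w$ by zero for $t>T$. For $\re\lambda>0$, the Laplace--Fourier transform of $w^1$ is $V(x;\lambda+\gamma,\xi)\hat h_w$. Therefore $\hat w^1(x)=(V(x)/\D)\,\hat w^1|_{x=0}$. By Lemma \ref{evans} and our hypothesis, $V/\D$ is holomorphic in $\lambda$ and bounded uniformly in $\lambda$, $\xi$ and $x\le R$. By the Paley--Wiener theorem it defines a bounded causal operator. Thus
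\[
\int_0^T\|w^1\|_R^2\,dt\le C_R\int_0^T\|w^1|_{x=0}\|^2dt .
\]
Finally, $w^1=-w^0$ at $x=0$ for $t\le T$.
\end{proof}

\begin{lem}\label{lin}
There is $\eps_1>0$ with the following property. If $1\le m\le s$ and
\[
\cL w+\gamma w=\dv\cF=\cR-B\cdot\nabla w,\qquad\sup_t\|B\|_{H^s}\le\eps_1,
\]
then
\[
\|w\|_{X^m}+\|h_w\|_{L^2L^2}\le C\big(\|w(0)\|_{H^m}+\|\cF\|_{L^2L^2}+\|\cR\|_{L^2H^m}\big).
\]
\end{lem}

\begin{proof}
\textbf{Step 1: $m=1$.} For a weight $\rho(x)$, let $\langle w,\tilde w\rangle_\rho=\int\rho(w\tilde w+\nabla w\cdot\nabla\tilde w)$. Since $w|_{x=0}=0$ and $(1-\Delta)\theta=w$,
\[
\langle w,w-\theta\rangle_\rho=\int(\rho|\nabla w|^2+\rho'w\theta_x).
\]
Integrating the transport terms by parts, we obtain
\begin{equation}\label{H1}
\begin{aligned}
\langle w,\cL w\rangle_\rho={}&\frac12\frac d{dt}\langle w,w\rangle_\rho+\frac{\rho(0)a(0)}2\|w_x|_{x=0}\|^2+\frac12\int(a\rho'-a'\rho)(w^2+|\nabla w|^2)\\
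&+\int\rho\big(|\nabla w|^2-a'w_x^2+w_x\,b'\cdot\nabla_yw-a''ww_x\big)+\int\rho'w\theta_x .
\end{aligned}
\end{equation}
For $\rho=1$ this is the linear part of the basic identity of \cite{ZZ}. We choose instead a smooth nondecreasing $\rho\ge1$, constant for large $x$, with $a\rho'\ge(|b'|-1)\rho$. This is possible because $b'\to0$. After absorbing the term containing $b'$, we are left with at least $\frac12\int\rho|\nabla w|^2$.

Since $xa''\to0$, for each $\eta>0$ there is $R$ with $\|a''w\|\le\eta\|w_x\|+C\|w\|_R$. We take $R$ beyond the support of $\rho'$. In the last term of \eqref{H1}, write $\theta=Kw+Ph_w$. We have $\|\nabla Kw\|\le\|\nabla w\|$ and
\[
\Big|\int\rho'w\,\partial_xPh_w\Big|\le C\int|\hat h_w|\sup_x|\rho'\hat w|\,d\xi\le C\|h_w\|\,\|w\|_R^{1/2}\|w_x\|^{1/2}.
\]
The equation at $x=0$ gives $\|h_w\|\le C\|w_x|_{x=0}\|+C\|\cR\|_{H^1}$. On the other hand, $\langle w,\cL w+\gamma w\rangle_\rho$ equals
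\[
\int\rho w\dv\cF+\int\rho\nabla w\cdot\nabla(\cR-B\cdot\nabla w).
\]
After integration by parts, this is at most
\[
C(\|\cF\|+\|\cR\|_{H^1})\|\nabla w\|+C\eps_1(\|\nabla w\|^2+\|w_x|_{x=0}\|^2).
\]
For small $\eta$ and $\eps_1$, Young's inequality gives
\[
\frac d{dt}\langle w,w\rangle_\rho+c(\|\nabla w\|^2+\|h_w\|^2)\le C(\|w\|_R^2+\|\cF\|^2+\|\cR\|_{H^1}^2).
\]
Integrate in time and apply Lemma \ref{loc}, with $\|\dv\cF\|\le\|\cR\|+C\eps_1\|\nabla w\|$. This proves the case $m=1$.

\textbf{Step 2: tangential derivatives.} Let $Y$ be the right side of the asserted estimate plus $\eps_1^{1/2}\|w\|_{X^m}$. Apply Step 1 to $\partial_y^\beta w$ for $1\le|\beta|\le m-1$. The new $\cF$ has a single component, a tangential derivative of $\cR-B\cdot\nabla w$ of order $|\beta|-1$. The new $\cR$ is $\partial_y^\beta\cR-[\partial_y^\beta,B]\cdot\nabla w$. By \eqref{prod},
\[
\sum_{|\beta|\le m-1}\|\partial_y^\beta w\|_{X^1}+\|h_w\|_{L^2H^{m-1}}\le CY .
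\]

\textbf{Step 3: normal derivatives.} Let $W=\partial_x^j\partial_y^\beta\Delta w$, of order $l=j+|\beta|+2\le m$. It satisfies
\[
W_t+(A+B)\cdot\nabla W+(1+\gamma-(j+3)a')W=\partial_x^j\partial_y^\beta\Delta(\theta+\cR)-[\partial_x^j\partial_y^\beta\Delta,B]\cdot\nabla w+I .
\]
Here $I$ is a combination, with bounded coefficients, of $zw$, of derivatives of $w$ of orders $1$ to $l-1$, and of derivatives of order $l$ containing at most $j+1$ normal derivatives. The commutator is $O(\eps_1\|\nabla w\|_{H^{m-1}})$ in $L^2$. Since $\Delta\theta=K\Delta w+Ph_w$,
\[
\|\Delta\theta\|_{H^{l-2}}\le C(\|\nabla w\|_{H^{l-2}}+\|h_w\|_{H^{l-2}}).
\]
In the $L^2$ estimate for $W$, the boundary term and the terms containing $a'$ have the good sign. Induction on $l$, and for fixed $l$ on $j$, bounds $W$, and hence $\partial_x^{j+2}\partial_y^\beta w$, by $CY$ in $L^\infty L^2\cap L^2L^2$. Thus $\|w\|_{X^m}\le CY$, and the term with $\eps_1^{1/2}$ is absorbed.
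\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We have
\begin{equation}\label{NRB}
\cL v=-\dv N=\cR-B\cdot\nabla v,
\end{equation}
where
\[
N=F(u)-F(\bar u)-Av,\qquad B=F'(u)-A,\qquad\cR=-\bar u'\big(f'(u)-f'(\bar u)-f''(\bar u)v\big).
\]
Both $N$ and $\cR$ are $v^2$ times a smooth function of $(x,v)$ with locally in $v$ bounded derivatives. For $i,j\ge0$ with $i+j\le s-1$,
\begin{equation}\label{Xprod}
\|w_1w_2\|_{L^2H^{s-i-j}}\le C\|w_1\|_{X^{s-i}}\|w_2\|_{X^{s-j}} .
\end{equation}
Indeed, $\nabla(w_1w_2)$ is estimated by \eqref{prod}. For the product itself, use $\|w\|_{L^4}^2\le C\|w\|\|\nabla w\|$ if $n=2$. If $n\ge3$, the H\"older and Sobolev inequalities give $\|w_1w_2\|\le C\|w_1\|_{H^{s-i}}\|\nabla w_2\|_{H^{s-j-1}}$. Lemma \ref{lin} with $\gamma=0$ now yields
\[
\|v\|_{X^s}+\|h\|_{L^2L^2}\le CM_0+C\|v\|_{X^s}^2,
\]
which proves the proposition.
\end{proof}

By continuation, (S) implies global existence and \eqref{energy} for small smooth data. General data are approximated by applying $K$ to smooth approximations of $(1-\Delta)v_0$. By Proposition \ref{local} and lower semicontinuity, \eqref{energy} and the estimate of Proposition \ref{smooth} below pass to the limit.

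\subsection{Large-time Behavior}

In this subsection (S) holds, $v$ is smooth, and $M_0>0$ is small. Let $Z^k$ denote any derivative of order $k$ in $(t,y)$. Define
\[
E_k(t)=\sum_{Z^k}\big(\|Z^kv\|_{X^{s-k}}+\|Z^kh\|_{L^2L^2}\big),
\]
where the norms are taken on $[t,\infty)$.

\begin{lem}\label{tang}
For $0\le k\le s-1$, $E_k(t)\le CM_0(1+t)^{-k/2}$.
\end{lem}

\begin{proof}
The case $k=0$ is known. Suppose that the bound holds for orders less than $k$. The function $Z^kv$ satisfies the equation of Lemma \ref{lin}, with $\cF=-Z^kN$ and with $\cR$ replaced by $Z^k\cR-[Z^k,B]\cdot\nabla v$. By the chain rule, \eqref{prod} and \eqref{Xprod}, both are bounded in $L^2H^{s-k}$ by
\[
CE_0E_k+C\sum E_{k_1}\cdots E_{k_l},
\]
where the sum is over $l\ge2$ and $k_i\ge1$ with $\sum k_i=k$. Absorbing $E_0E_k$, first on finite intervals, we get
\begin{equation}\label{Ek}
E_k(t)\le C\sum_{Z^k}\|Z^kv(t)\|_{H^{s-k}}+CM_0(1+t)^{-k/2}.
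\end{equation}

The operator $\Pi Y=Y-P(Y|_{x=0})$ is bounded on $H^m$ for $m\ge1$. Applying it to the equation for $w=Z^{k-1}v$ gives
\[
w_t=-\Pi\dv(Aw+Z^{k-1}N)+K\Delta w .
\]
By Hardy's inequality,
\[
\|Zw\|_{H^{s-k}}\le C\|\nabla w\|_{H^{s-k}}+C\|Z^{k-1}N\|_{H^{s-k+1}} .
\]
The induction hypothesis then shows that $\|Z^kv(t)\|_{H^{s-k}}\le CM_0$ and
\[
\int_t^\infty\|Z^kv\|_{H^{s-k}}^2d\tau\le CM_0^2(1+t)^{1-k}.
\]
For $t\ge1$ there is therefore $t'\in[t/2,t]$ with $\sum\|Z^kv(t')\|_{H^{s-k}}\le CM_0t^{-k/2}$. Use \eqref{Ek} at $t'$ and $E_k(t)\le E_k(t')$.
\end{proof}

For a function $Y$ on $\R^{n-1}$, $\varrho>0$ and $k>l+(n-1)/2$, splitting at $|\xi|=\varrho$ gives
\[
\||\xi|^l\hat Y\|_{L^1}\le C\varrho^{l+(n-1)/2}\big(\|Y\|+\varrho^{-k}\|\nabla_y^kY\|\big).
\]
Take $\varrho=(1+t)^{-1/2}$. With $l=1$ and $k=s-1$, Lemma \ref{tang} and the trace inequality give
\begin{equation}\label{vy}
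\|\nabla_yv(t)\|_{L^\infty}+\Big(\int_t^\infty\||\xi|\hat h\|_{L^1}^2d\tau\Big)^{1/2}\le CM_0(1+t)^{-(n+1)/4}.
\end{equation}
For $k\le s-2$ we have $\|\nabla_y^kh(t)\|^2\le CE_kE_{k+1}\le CM_0^2(1+t)^{-k-1/2}$. Hence
\begin{equation}\label{hinf}
\||\xi|^l\hat h(t)\|_{L^1}\le CM_0(1+t)^{-n/4-l/2}\qquad\text{if }s\ge n/2+2+l .
\end{equation}

We shall use one more identity. For a constant $k$, a weight $\omega(x)$ and a function $w$ vanishing at $x=0$, integration by parts gives, with $\tilde u=\bar u+k$,
\begin{equation}\label{entropy}
\int\omega w\dv\big(F(\tilde u+w)-F(\tilde u)\big)=\int\omega\bar u'\big(f(\tilde u+w)-f(\tilde u)-f'(\tilde u)w\big)-\int\omega'\int_0^w\tau f'(\tilde u+\tau)\,d\tau .
\end{equation}

\begin{prop}\label{smooth}
Estimate \eqref{rate2} and the bound for $p$ in Theorem \ref{T3} hold for $\alpha=0$.
\end{prop}

\begin{proof}
\textbf{Step 1: level sets.} Let $T\ge1$ and $k_0=LM_0T^{-n/4}$, with $L$ large. By \eqref{hinf}, $|h|\le k_0$ on $[T,2T]$. For $k\ge k_0$, put $w=(v-k)_+$. The maximum principle gives $\theta-k\le Kw$. Multiply \eqref{pert} by $w$. The convection term is nonnegative, by \eqref{entropy} with $\omega=1$ and because $(f(\bar u+k)-f(\bar u))'\ge0$. Hence
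\[
\frac12\frac d{dt}\|w\|^2+\int w(1-K)w\le0 .
\]
On the odd extension of $w$, the operator $1-K$ has symbol $|\eta|^2/(1+|\eta|^2)$, $\eta\in\R^n$. The Fourier transform of this extension is bounded by $C|\{w>0\}|^{1/2}\|w\|$. So at most half of its squared $L^2$ norm lies in $|\eta|\le c|\{w>0\}|^{-1/n}$. It follows that
\begin{equation}\label{FK}
\frac d{dt}\|w\|^2\le-c\min\{1,|\{w>0\}|^{-2/n}\}\|w\|^2\qquad\text{on }[T,2T].
\end{equation}

\textbf{Step 2: iteration.} Set
\[
k_j=(2-2^{-j})k_0,\quad t_0=T,\quad t_{j+1}=t_j+\frac T{2(j+1)^2}<2T,\quad Y_j=\|(v(t_j)-k_j)_+\|^2 .
\]
By \eqref{energy}, $Y_0\le C_0M_0^2$. Suppose that $Y_j\le C_0M_0^28^{-j}$. For $t\in[t_j,2T]$, Chebyshev's inequality and \eqref{FK} give
\[
|\{v>k_{j+1}\}|\le4^{j+1}Y_j/k_0^2\le4C_0L^{-2}2^{-j}T^{n/2}.
\]
Using \eqref{FK} again,
\[
Y_{j+1}\le Y_j\exp\Big(-\frac c{(j+1)^2}\min\big\{T,(L^22^j/4C_0)^{2/n}\big\}\Big).
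\]
This is at most $Y_j/8$, provided that $L$ is a large fixed constant and $j+1\le c'\sqrt T$. Therefore $w=(v(2T)-2k_0)_+$ satisfies $\|w\|\le CM_0e^{-c\sqrt T}$. Since $\|w\|_{L^\infty}^{n+2}\le C\|w\|^2\|\nabla w\|_{L^\infty}^n$, we obtain $v(2T)\le CM_0T^{-n/4}$. The lower bound is proved in the same way, using $\bar u-k$. Thus $\|v(t)\|_{L^\infty}\le CM_0(1+t)^{-n/4}$.

\textbf{Step 3: derivatives.} The operators $K$ and $\nabla K$ are bounded on $L^\infty$, so
\[
\|\theta\|_{W^{1,\infty}}\le C\|v\|_{L^\infty}+C\|\mu\hat h\|_{L^1}.
\]
Differentiating \eqref{pert} in $x$ gives
\[
(\partial_t+F'(u)\cdot\nabla)v_x+\big(1+f''(u)(2\bar u'+v_x)\big)v_x=\theta_x+O(|v|+|\nabla_yv|).
\]
The damping coefficient is at least $1/2$, and backward characteristics stay in $\overline\Omega$. Integrating along them and using \eqref{vy} and \eqref{hinf}, we get $\|v_x(t)\|_{L^\infty}\le CM_0(1+t)^{-n/4}$.

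If $s\ge n/2+4$, then \eqref{hinf} holds for $l\le2$. The bound for $p=-\nabla\theta$ follows from
\[
\nabla\partial_y\theta=\nabla K\partial_yv+\nabla P\partial_yh,\qquad\theta_{xx}=\theta-v-\Delta_y\theta,\qquad\nabla\dv p=p+\nabla v .\qedhere
\]
\end{proof}

\section{Convergence Rate for the Planar Stationary Solution}\label{s4}

Throughout this section (S) holds. Put $e(t)=\|v(t)\|_{H^s}$. After decreasing $\eps_0$, we can apply Section \ref{s3} from any initial time. Thus
\begin{equation}\label{restart}
\sup_{t\ge T}e(t)^2+\int_T^\infty\|\nabla v\|_{H^{s-1}}^2dt\le Ce(T)^2 .
\end{equation}
By Proposition \ref{smooth}, applied from time $t/2$, all the upper bounds in Theorem \ref{T3} follow from \eqref{rate1}. We may assume that $\alpha>0$.

\begin{lem}\label{dyadic}
Let $r$ be continuous and positive, with $r(T)\le Cr(2T)$. Suppose that for each $\eta>0$ and all large $T$,
\begin{equation}\label{avg}
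\frac1T\int_T^{2T}\|v\|^2dt\le\eta\,e(T)^2+C_\eta M_\alpha^2r(T)^2 .
\end{equation}
Then $e(t)\le CM_\alpha r(t)$.
\end{lem}

\begin{proof}
By \eqref{restart},
\[
e(2T)^2\le\frac CT\int_T^{2T}e^2\,dt\le C(\eta+T^{-1})e(T)^2+CC_\eta M_\alpha^2r(T)^2 .
\]
For small $\eta$ and large $T$ this gives $e(2T)/r(2T)\le\frac12e(T)/r(T)+CM_\alpha$. Iterate.
\end{proof}

\subsection{Space Weighted Energy Estimates}

Multiply \eqref{pert} by $2\omega(x)v$, where $\omega\ge0$. Using \eqref{entropy} and $v=\theta-\Delta\theta$, we find
\begin{equation}\label{weighted}
\begin{aligned}
\frac d{dt}\int\omega v^2&+\int\big[\omega'(a+O(|v|))-\omega a'(1+O(|v|))\big]v^2+2\int\omega\big(|\nabla\theta|^2+(\theta-v)^2\big)\\
&=\int\omega''\theta^2+\int_{x=0}(\omega'\theta^2-2\omega\theta\theta_x)\,dy .
\end{aligned}
\end{equation}
Since $\theta-v=K\Delta v+Ph$, the boundary integral is at most $C(\omega(0)+|\omega'(0)|)\|\nabla v\|_{H^2}^2$. Likewise $\|v\|_R+\|\theta\|_R\le C_R\|\nabla v\|_{H^2}$. Polynomial weights are allowed in \eqref{weighted}. Indeed, $K$ and $P$ are bounded uniformly for the weights $\min\{(1+x)^\alpha,L\}$, so Gronwall's inequality shows that $|v(t)|_\alpha$ stays finite.

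\begin{lem}
Estimate \eqref{rate1} holds for \textbf{[ND]}.
\end{lem}

\begin{proof}
Suppose that $\omega'\ge0$ and $\omega''\le\min\{a_+\omega'/8,\omega\}$. Since $\theta^2\le2v^2+2(\theta-v)^2$, \eqref{weighted} gives
\[
\frac d{dt}\int\omega v^2+\frac{a_+}4\int\omega'v^2\le C(\omega(0)+\omega'(0))\|\nabla v\|_{H^2}^2 .
\]
The choice $\omega=(L+x)^\alpha$, with $L$ large, yields $|v(t)|_\alpha\le CM_\alpha$. The choice $\omega=1-e^{-x/R}$, with $R\ge1$, yields $\int_T^{2T}\|v\|_R^2\,dt\le CRe(T)^2$. Hence
\[
\frac1T\int_T^{2T}\|v\|^2dt\le C\frac RTe(T)^2+CR^{-\alpha}M_\alpha^2 .
\]
Take $R=c\eta T$ and apply Lemma \ref{dyadic}.
\end{proof}

\begin{lem}\label{small}
Estimate \eqref{rate1} holds for \textbf{[D]} if $\alpha\le3$.
\end{lem}

\begin{proof}
Take $\omega=(1+x)^\alpha$. By Lemma \ref{profile}, for large $x$ and small $\eps_0$,
\[
\omega'a-\omega a'(1+O(|v|))\ge(2\alpha+\tfrac32)(1+x)^{\alpha-2}.
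\]
Moreover,
\begin{gather*}
\omega''\theta^2\le2\alpha(1+x)^{\alpha-2}\big(\tfrac{13}{12}v^2+13(\theta-v)^2\big),\\
C\omega'|v|^3\le(1+x)^{\alpha-2}v^2+C\alpha^2\|v\|_{L^\infty}^2\omega v^2 .
\end{gather*}
Since $\frac{13}6\alpha\le2\alpha+\frac12$, these terms can be absorbed for large $x$. We obtain
\begin{equation}\label{gron}
\frac d{dt}|v|_\alpha^2\le C_1\alpha\|v\|_{L^\infty}^2|v|_\alpha^2+C\|\nabla v\|_{H^2}^2,
\end{equation}
with $C_1$ independent of $\alpha$. As $n\ge2$, Proposition \ref{smooth} gives $\|v\|_{L^\infty}^2\le C\eps_0^2/(1+t)$. So $|v(t)|_\alpha^2\le CM_\alpha^2(1+t)^{\alpha/4}$ if $\eps_0$ is small.

Now use $\|v\|^2\le R^2\|v_x\|^2+R^{-\alpha}|v|_\alpha^2$ with $R^2=c\eta T$. Lemma \ref{dyadic} gives $e(t)\le CM_\alpha(1+t)^{-\alpha/8}$. Consequently $\int_0^\infty\|v\|_{L^\infty}^2dt\le CM_\alpha^2$, and \eqref{gron} improves to $|v(t)|_\alpha\le CM_\alpha$. A second application of Lemma \ref{dyadic} finishes the proof.
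\end{proof}

\subsection{Moment Estimates for the Degenerate Case}

Let $\psi$ and $\varphi$ be defined by
\[
\psi'''+\psi''/a-\psi'=0,\quad\psi(0)=\psi'(0)=0,\quad\psi''(0)=1,\qquad\varphi=\psi-\psi''.
\]
Then
\begin{equation}\label{adj}
a\varphi'=\psi'' .
\end{equation}
The equation shows that $\psi'$ and $\psi''$ are positive for $x>0$, and that $(\psi'')^2-(\psi')^2$ decreases. Hence $\psi''\le1+\psi'$. By \eqref{zeq}, $z\psi'-z'\psi''$ is a positive constant. Since $0<-z'\le az$, it follows that $\psi'\sim1/z\sim x^2$ for large $x$. Also $\varphi$ increases from $\varphi(0)=-1$. Therefore
\begin{equation}\label{cubic}
\psi'+\psi''\le C(1+x)^2,\qquad\varphi+2\sim(1+x)^3 .
\end{equation}

Let $S(t)$ be the semigroup on the half line for the outflow equation $U_t=(aU)_x-U+K_0U$. It preserves positivity, and it is a contraction on $L^2$, as in Lemma \ref{loc}. Since $K_0(\varphi+2)=\psi+2-2e^{-x}$, \eqref{adj} gives
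\[
-a\varphi'-(\varphi+2)+K_0(\varphi+2)\le0 .
\]
Hence $S(t)$ is also a contraction on $L^1((\varphi+2)dx)$.

\begin{lem}\label{moment}
For \textbf{[D]}, suppose that $M_3<\infty$, and put $U(x,t)=\|v(x,\cdot,t)\|_{L^2(\R^{n-1})}$. Then
\[
U(t)\le CS(t)U(0)+U_*(t),\qquad U_*\ge0,\qquad\int_0^\infty(1+x)^3U_*(t)\,dx\le CM_3,
\]
where $C$ depends on an upper bound for $M_3$.
\end{lem}

\begin{proof}
Let $\ell(t)=C\|\nabla v(t)\|_{H^{s-1}}$. By \eqref{restart} and Lemma \ref{small},
\[
\int_T^{2T}\ell\,dt\le CT^{1/2}e(T)\le CM_3T^{-1/4}.
\]
So $\int_0^\infty\ell\,dt\le CM_3$. We have $\|h\|\le\ell$. Since $|v|\le x\|v_x\|_{L^\infty}$ and $xz$ is bounded, \eqref{NRB} gives $|\dv N|\le\ell|v|$. The Plancherel and Minkowski inequalities give $\|\theta(x,\cdot)\|\le K_0U+e^{-x}\|h\|$. Multiplying \eqref{NRB} by $v$ and integrating in $y$ only, we obtain, almost everywhere,
\[
U_t\le(aU)_x-U+K_0U+\ell U+\ell e^{-x}.
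\]
Use the integrating factor $\exp(-\int_0^t\ell)$, Duhamel's formula and the positivity of $S$. The assertion follows with $U_*=C\int_0^t\ell(\tau)S(t-\tau)e^{-x}d\tau$.
\end{proof}

Set $J_\alpha(t)=\int_0^{\sqrt{1+t}}(1+x)^{6-\alpha}dx$. For \textbf{[D]} and all $\alpha\ge0$,
\begin{equation}\label{rJ}
r_\alpha(t)\sim(1+t)^{-7/4}J_\alpha(t)^{1/2}.
\end{equation}

\begin{lem}
Estimate \eqref{rate1} holds for \textbf{[D]} if $\alpha>3$.
\end{lem}

\begin{proof}
Fix a large $T$ and split $U(0)$ at $x=\sqrt{1+T}$. Lemma \ref{moment} and the Cauchy--Schwarz inequality give, for all $t$, a bound $U\le U_1+U_2$ with $U_1,U_2\ge0$ and
\[
\int(1+x)^3U_1\,dx\le CM_\alpha J_\alpha(T)^{1/2},\qquad\|U_2\|\le CM_\alpha T^{-\alpha/4}\le CM_\alpha r_\alpha(T).
\]
On each interval $I=[jR,(j+1)R]$ with $j\ge1$,
\[
\|U\|_{L^2(I)}\le R\|U_x\|_{L^2(I)}+R^{-1/2}\int_IU\,dx .
\]
On $[0,R]$ the last term is not needed, since $U(0,t)=0$. Summing and using $\|U_x\|\le\|v_x\|$, we get
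\[
\|v\|\le CR\|v_x\|+C\|U_2\|+CR^{-7/2}\int x^3U_1\,dx .
\]
With $R^2=c\eta T$, \eqref{restart} and \eqref{rJ} give \eqref{avg} for $r=r_\alpha$.
\end{proof}

\subsection{Optimality of the Rates}

Let $\Psi$ be smooth and compactly supported in $\overline\Omega$, with $\Psi=\Psi_x=0$ at $x=0$. Put $\Phi=(1-\Delta)\Psi$. Then $\int\Phi\theta=\int\Psi v$, and hence
\begin{equation}\label{dual}
\frac d{dt}\int\Phi v=\int Hv+\int\nabla\Phi\cdot N,\qquad H=\Phi_t+A\cdot\nabla\Phi+\Delta\Psi .
\end{equation}
We take $R=L\sqrt T$ and data of amplitude $\eps$. First $L$ is fixed large, then $T$ is taken large, and finally $\eps$ is taken small. The last integral in \eqref{dual} is $O_{L,T}(\eps^2)$ and is therefore negligible. Until $L$ is fixed, constants are independent of $L$.

\begin{proof}[Proof of \eqref{lower} for \textbf{[ND]}]
Let
\[
\Psi=\chi\big(|(x-a_+(2T-t),y)|/R\big),\qquad v_0=\eps\Psi|_{t=0}.
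\]
For $t\le T$ the support of $\Psi$ lies in $x\ge a_+T/2$, where $a-a_+$ and $b$ are exponentially small. So $\|H\|\le CR^{n/2-2}$. Also $\|v(t)\|\le CM_0\le C\eps R^{n/2}$ and $\int\Phi(0)v_0\ge c\eps R^n$. By \eqref{dual},
\[
CR^n\|v(T)\|_{L^\infty}\ge\int\Phi(T)v(T)\ge(c-CL^{-2})\eps R^n-O_{L,T}(\eps^2).
\]
Thus $\|v(T)\|_{L^\infty}\ge c\eps$. Since $M_\alpha\le C\eps R^{n/2}T^{\alpha/2}$, this is \eqref{lower}.
\end{proof}

\begin{proof}[Proof of \eqref{lower} for \textbf{[D]}]
Choose $x_0\ge1$ with $\varphi\ge cx^3$ for $x\ge x_0$. Let
\[
\Psi=\psi(x)\chi(x/R)\chi(|y|/R),\qquad v_0=\eps x^{3-\alpha}\big(1-\chi(x/x_0)\big)\chi(2x/\sqrt T)\chi(|y|/R).
\]
Write $J=J_\alpha(T)$ and $I=\eps R^{(n-1)/2}J$. Direct computation gives
\[
M_\alpha\le CIJ^{-1/2},\qquad M_3+\int(1+x)^3U(x,0)\,dx\le CI,\qquad\int\Phi v_0\ge cR^{(n-1)/2}I .
\]
For $t\le T$, Lemma \ref{moment} gives $\int(1+x)^3U\,dx\le CI$, and \eqref{rate1} and \eqref{rJ} give $\|v(t)\|\le CI(1+t)^{-7/4}$. Splitting at $x=\sqrt{1+t}$, we deduce that
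\[
\int_0^\infty(1+x)^2U(x,t)\,dx\le CI(1+t)^{-1/2}.
\]
By \eqref{adj}, the terms of $H$ in which no derivative falls on a cut-off cancel. By \eqref{cubic} and $|A|\le C/(1+x)$, the others are $O((1+x)^2/R)$ and are supported in $|y|\le2R$. Therefore
\[
\int_0^T\!\!\int|Hv|\le CR^{(n-1)/2}I\sqrt T/R=CL^{-1}R^{(n-1)/2}I .
\]
Since $\|\Phi\|_{L^1}\le CR^{n+3}$, \eqref{dual} yields
\[
\|v(T)\|_{L^\infty}\ge cR^{-(n+7)/2}I\ge cM_\alpha T^{-(n+7)/4}J^{1/2}.
\]
By \eqref{rJ}, this is \eqref{lower}. The proof of Theorem \ref{T3} is complete.
\end{proof}

\section{The Spectral Condition and Instability}\label{s5}

\subsection{Verification of the Spectral Condition}

Part (a) of Theorem \ref{T2} is contained in the following lemma, since $b\equiv0$ in that case.

\begin{lem}\label{riccati}
If $\xi\cdot b\equiv0$ and $\re\lambda\ge0$, then $\D(\lambda,\xi)\ne0$.
\end{lem}

\begin{proof}
Here $\sigma=\sigma_1+i\sigma_2$ is constant, with $\sigma_1\ge1$. By Lemma \ref{evans} and complex conjugation, we may assume that $\sigma_2>0$.

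In \eqref{series}, replace $\cT Y$ by $\cT(1_{(0,L)}Y)$. The resulting functions $V_L,\Theta_L$ solve \eqref{mode} on $(0,L)$, and $\Theta_L(0)=1$. For $x\ge L$ we have $V_L=0$ and $\Theta_L=c_Le^{-\mu x}$. Uniqueness for \eqref{mode} shows that $c_L\ne0$. By dominated convergence, $(V_L,\Theta_L,\Theta_L')\to(V,\Theta,\Theta')$ locally uniformly as $L\to\infty$.

Put $G=aV_L/\Theta_L$ and $\nu=\nu_1+i\nu_2=-\Theta_L'/\Theta_L$. Let a dot denote $-d/dx$. Starting from $x=L$, where $G=0$ and $\nu=\mu$, we have
\begin{equation}\label{ric}
\dot G=1-(\sigma/a+\nu)G,\qquad\dot\nu=\mu^2-\nu^2-G/a
\end{equation}
as long as $\Theta_L\ne0$. It follows that
\[
|G|^{\displaystyle\cdot}\le1-(1/a+\nu_1)|G|,\qquad\dot\nu_1\ge1-\nu_1^2-|G|/a .
\]
Thus $(\nu_1-|G|)^{\displaystyle\cdot}\ge-\nu_1(\nu_1-|G|)$, and so $\nu_1>|G|$. In particular $|\Theta_L|$ increases as $x$ decreases, and \eqref{ric} holds on all of $[0,L]$. Moreover $|G|^{\displaystyle\cdot}\le1-|G|^2$, whence $|G|\le1$.

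Now define
\[
Y=-\im G,\qquad\varrho=\sigma_1/a+\nu_1,\qquad\mathcal J=2Y-(\sigma_2/a+\nu_2)|G|^2 .
\]
From \eqref{ric},
\[
\dot Y=-\varrho Y+(\sigma_2/a+\nu_2)\re G,\qquad(|G|^2)^{\displaystyle\cdot}=2\re G-2\varrho|G|^2 .
\]
Therefore
\begin{align*}
\dot\nu_2+2\nu_1\nu_2&=Y/a,\\
\dot{\mathcal J}+2\varrho\mathcal J&=(2\varrho-|G|^2/a)Y+(2\nu_1\nu_2+\sigma_2|a'|/a^2)|G|^2 .
\end{align*}
Here $2\varrho-|G|^2/a>0$. Substitute $2Y=\mathcal J+(\sigma_2/a+\nu_2)|G|^2$, and regard $\nu_1$ and $|G|$ as given. We obtain a linear system for $(\nu_2,\mathcal J)$ with nonnegative off-diagonal coefficients, nonnegative sources and zero data at $x=L$. Hence $\nu_2$, $\mathcal J$ and $Y$ are nonnegative.

Choose $x_1>0$ with $\Theta\ne0$ on $[0,x_1]$. Integrate the equation for $\mathcal J$ over this interval and let $L\to\infty$. For the limiting quantities we get
\[
\mathcal J(0)\ge\int_0^{x_1}e^{-2\int_0^x\varrho}\,\frac{\sigma_2|a'|}{a^2}|G|^2dx>0,
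\]
because \eqref{ric} prevents $G$ from vanishing on an interval. As $G(0)=0$ would imply $\mathcal J(0)=0$, we conclude that $\D\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (b) and (c)]
Suppose that $\D(\lambda,\xi)=0$ with $\re\lambda\ge0$. Then $V(0)=0$ and $a(0)V'(0)=-1$. The computation of \eqref{H1}, with $\rho=1$, gives for this mode
\[
\re\lambda\,(\mu^2\|V\|^2+\|V'\|^2)+\frac1{2a(0)}+Q=0,
\]
where
\[
Q=\int_0^\infty\Big\{(1+\tfrac32|a'|)|V'|^2+(1+\tfrac12|a'|)|\xi V|^2+\re(i\xi\cdot b'\,V\overline{V'})+\tfrac12|a'||V|^2-a''\re(V\overline{V'})\Big\}dx .
\]
It suffices to show that $Q\ge0$.

For (c), \eqref{prof} gives $|b'|+|a''|\le Cz$, $|a'|\ge cz$ and $z\le C\delta$. For small $\delta$ we thus have $|b'|\le1$ and $(a'')^2\le|a'|$. Then $Q\ge0$ by Young's inequality.

For (b), we have $-a'=\phi=\bar u'$ and $|b'|\le\sqrt3\,\phi$. So the first three terms of $Q$ have a nonnegative sum. The last two integrate to $\frac12\int(\phi-\phi'')|V|^2$. Differentiating $a\phi'=(1+\phi)\phi-z$ gives
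\[
a(\phi''-\phi)=(1+3\phi)\phi' .
\]
If $\phi'\ge0$ at some point, then $\phi'$ is positive and increasing afterwards, which contradicts $\phi\to0$. Hence $\phi'<0$ and $\phi-\phi''>0$.
\end{proof}

\subsection{Unstable Eigenvalues}

We prove the last assertion of Theorem \ref{T2}. The profile does not depend on $g$, and $b=\kappa b_0$ with $b_0'(0)\ne0$. Fix $\xi$ with $\xi\cdot b_0'(0)=2a(0)$, and put
\[
\lambda=-i\kappa\,\xi\cdot b_0(0)+a(0)\sqrt\kappa\,\Lambda,\qquad\re\Lambda>0 .
\]
In the formula $a(0)\D=\int_0^\infty\cE(0,x)\Theta(x)\,dx$, substitute $x=r/\sqrt\kappa$. Then $|\cE|\le e^{-r\re\Lambda}$, and $\cE\to e^{-\Lambda r-ir^2}$ as $\kappa\to\infty$. By Lemma \ref{evans} (i), $|\Theta|\le1$ and $\Theta(r/\sqrt\kappa)\to1$. Consequently
\[
a(0)\sqrt\kappa\,\D\to\mathcal I(\Lambda):=\int_0^\infty e^{-\Lambda r-ir^2}dr,
\]
locally uniformly in $\re\Lambda>0$. By Hurwitz's theorem, it suffices to find a zero of $\mathcal I$ in this half plane.

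Rotating the contour gives
\[
\mathcal I(\Lambda)=e^{-i\pi/4}\int_0^\infty\exp(-e^{-i\pi/4}\Lambda\tau-\tau^2)\,d\tau .
\]
This function is entire, and
\[
\mathcal I(\Lambda)+\mathcal I(-\Lambda)=\sqrt\pi\,e^{-i\pi/4}e^{-i\Lambda^2/4}.
\]
Let $l=\sqrt{(8k+7)\pi}$, with $k$ a large integer, and set
\[
\Lambda=-il+\frac2l\big(\log(\sqrt\pi\,l)+\eta\big),\qquad|\eta|\le1 .
\]
As $k\to\infty$, the rotated integral shows that $\Lambda\mathcal I(-\Lambda)\to-1$. Also
\[
-i\Lambda^2/4=il^2/4-\log(\sqrt\pi\,l)-\eta+o(1).
\]
Hence $\Lambda\mathcal I(\Lambda)\to1-e^{-\eta}$, uniformly for $|\eta|\le1$. By Hurwitz's theorem again, $\mathcal I$ vanishes at such a $\Lambda$ when $k$ is large, and there $\re\Lambda>0$. This completes the proof of Theorem \ref{T2}.

\subsection{Necessity of the Spectral Condition and Nonlinear Instability}

It remains to prove two assertions of Theorem \ref{T1}.

\begin{proof}[Proof that \eqref{energy} implies {\rm(S)}]
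Suppose that \eqref{energy} holds and that $\D(\lambda,\xi)=0$ with $\re\lambda\ge0$. By Lemma \ref{riccati}, $\xi\ne0$. Let
\[
\chi_R=R^{-(n-1)/2}\chi(|y|/R),\qquad w=\chi_R\re(e^{\lambda t+i\xi\cdot y}V).
\]
As the associated $\theta$ we take $\chi_R\tilde\theta+K[\Delta,\chi_R]\tilde\theta$, where $\tilde\theta=\re(e^{\lambda t+i\xi\cdot y}\Theta)$. On $[0,T]$ we then have $\|\cL w\|_{H^1}\le C_T/R$. For $R\ge R(T)$ we also have $\|w(0)\|_{H^s}\le C$ and $\|w_x(t)\|\ge c$, with $c$ and $C$ independent of $T$.

Let $v$ be the solution with $v_0=\eps w(0)$. By \eqref{energy}, $\|\dv N\|_{H^1}\le C\eps^2$. Apply \eqref{H1} with $\rho=1$ to $v-\eps w$. Gronwall's inequality gives
\[
\|v-\eps w\|_{H^1}\le C_T\,\eps(\eps+R^{-1})\qquad\text{on }[0,T].
\]
For large $R$ and small $\eps$ it follows that $\int_0^T\|v_x\|^2dt\ge cTM_0^2$. Since $T$ is arbitrary, this contradicts \eqref{energy}.
\end{proof}

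\begin{proof}[Proof of nonlinear instability]
We use the bootstrap argument of Guo and Strauss \cite{GS} and Grenier \cite{Gr}. Let $\gamma_0>0$ be the largest real part of a zero of $\D$; it is attained by Lemma \ref{evans}. By Rouch\'e's theorem there is a ball $\mathcal B$, disjoint from $-\mathcal B$, such that for each $\xi\in\mathcal B$ some zero has real part at least $\frac34\gamma_0$. Let $\lambda(\xi)$ be the zero with largest real part and, among those, largest imaginary part. This choice is bounded and measurable. Define
\[
w=\re\int_{\mathcal B}e^{\lambda(\xi)t+i\xi\cdot y}V(x;\lambda(\xi),\xi)\,d\xi,\qquad\Gamma(t)^2=\int_{\mathcal B}e^{2t\re\lambda(\xi)}d\xi .
\]
Then $w$ is smooth, $w|_{x=0}=0$ and $\cL w=0$. Since $a(0)V'(0)=-1$, Lemma \ref{evans} (i) and Plancherel's theorem give $\|w(t)\|_{H^k}\sim\Gamma(t)$ for every $k\ge0$. Moreover $\Gamma(\tau)\le e^{-3\gamma_0(t-\tau)/4}\Gamma(t)$ for $\tau\le t$.

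Let $v_0=\eps w(0)$ and $\tilde v=v-\eps w$. By \eqref{NRB},
\[
\cL\tilde v=-\dv N=(\cR-\eps B\cdot\nabla w)-B\cdot\nabla\tilde v .
\]
As long as $\|\tilde v\|_{H^s}\le\eps\Gamma\le\eps_2$, with $\eps_2$ small, we have
\[
\|B\|_{H^s}\le\eps_1,\qquad\|N\|+\|\cR-\eps B\cdot\nabla w\|_{H^s}\le C\eps^2\Gamma^2 .
\]
Apply Lemma \ref{lin} to $e^{-\gamma t}\tilde v$, with $\gamma=\frac54\gamma_0$. This gives
\[
\|\tilde v(t)\|_{H^s}^2\le C\eps^4\int_0^te^{2\gamma(t-\tau)}\Gamma(\tau)^4d\tau\le C\eps^4\Gamma(t)^4 .
\]
If $\eps_2$ is a small fixed constant, the solution therefore continues up to the time at which $\eps\Gamma(t)=\eps_2$. At that time $\|v(t)\|\ge c\eps_2-C\eps_2^2=:\eps_*>0$, and $\eps_*$ does not depend on $\eps$. This completes the proof of Theorem \ref{T1}.
\end{proof}

\end{document}
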